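\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{introA}{The Jorge--Meeks type inequality}
\newtheorem*{introB}{The embeddedness theorem}
\newtheorem*{introC}{The strict Cohn-Vossen inequality}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\K}{\mathcal K}
\newcommand{\Hyp}{\mathcal H}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\TA}{\operatorname{TA}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
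\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\title[A Jorge--Meeks type inequality]{A Jorge--Meeks type inequality for surfaces\\ with holomorphic right Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 53A10; Secondary 53C35, 34M30}

\begin{document}
\begin{abstract}
Kokubu, Takahashi, Umehara and Yamada proved a Chern--Osserman type inequality for surfaces with holomorphic right Gauss map in symmetric spaces such as $\SL(n,\C)/\SU(n)$. We replace the number of ends in it by a sum of geometric weights. The new inequality is an identity for minimal surfaces in $\R^n$ and for surfaces of mean curvature $1$ in $\Hyp^3$. We also prove that the surfaces are proper, that equality in the original inequality forces all ends to be embedded, and that the Cohn-Vossen inequality is strict.
\end{abstract}
\maketitle

\section*{Introduction}

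A complete minimal surface $f\colon M\to\R^n$ with $r$ ends and finite total absolute curvature $\TA(f)$ satisfies the Chern--Osserman inequality $\TA(f)/2\pi\ge-\chi(M)+r$ (\cite{CO}). Three geometric facts accompany this inequality (\cite{JM}, \cite{KUY}):
\begin{enumerate}
\item The map $f$ is proper.
\item Seen from far away, the $j$-th end covers a plane $d_j$ times, and the Jorge--Meeks formula $\TA(f)/2\pi=-\chi(M)+\sum d_j$ holds.
\item If the Chern--Osserman inequality is an equality, all ends are embedded.
\end{enumerate}
This paper gives their counterparts in the non-commutative theory of Kokubu, Takahashi, Umehara and Yamada \cite{KTUY}.

Consider the symmetric space $N=G/H$ of a complex semi-simple Lie group $G$ with compact real form $H$. The conformal immersions $f\colon M\to N$ with holomorphic right Gauss map are those which lift to null holomorphic immersions $F\colon\widetilde M\to G$. They include the minimal surfaces in flats of $N$ and Bryant's surfaces of constant mean curvature one (CMC-$1$) in hyperbolic space $\Hyp^3$ (\cite{B}). The projection $f^\#$ of $F^{-1}$ is the dual of $f$. The main theorem of \cite{KTUY} says that if $f$ is complete and $\TA(f^\#)<\infty$, then
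\begin{equation}\tag{$*$}\label{CO}
 \frac1{2\pi}\TA(f^\#)\ge-\chi(M)+r.
\end{equation}
Its proof estimates the order of a pole at each end, and does not describe how the end lies in $N$. The case of equality was left open in \cite{KTUY} and again in \cite{KUY}.

We attach the following data to an end, with local coordinate $z$; precise statements are in Definition~\ref{def:inv}. Let $\rho(z)$ be the distance of $f(z)$ from a base point. The \emph{order} $s$ is the exponent of growth of $\rho$ in $1/|z|$. The end is \emph{round} if $\rho$ is asymptotically a function of $|z|$, as it is for minimal surfaces. The \emph{multiplicity} $d$ counts the parts of the end that merge when seen from far away. The \emph{angular order} $l$ measures how small a motion suffices to carry points of the end into a fixed flat. The \emph{sheet number} $m$ is the largest number of sheets passing through one point, arbitrarily far out on the end.

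\begin{introA}
Let $f\colon M\to G/H$ be a complete conformal immersion with holomorphic right Gauss map and $\TA(f^\#)<\infty$, with ends $p_1,\dots,p_r$. Then $f$ is proper, and
\begin{equation}\tag{$**$}\label{JM}
 \frac1{2\pi}\TA(f^\#)\ge-\chi(M)+\sum_{p_j\text{ round}}d_j+\sum_{p_j\text{ not round}}(2s_j+l_j).
\end{equation}
The numbers $d_j$, $2s_j$ and $l_j$ occurring here are positive integers. Equality holds whenever $f$ lies in a flat, and whenever $G/H=\Hyp^3$.
\end{introA}

Thus \eqref{JM} implies \eqref{CO}, and the theorem contains the Jorge--Meeks formula. Equality in \eqref{JM} occurs on every finitely punctured compact Riemann surface. The two kinds of ends have to be distinguished, because an end which is not round can have infinite multiplicity (Example~\ref{ex:inf}).

\begin{introB}
Under the same hypotheses, let $r'$ be the number of ends which are not embedded. Then
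\[
 \frac1{2\pi}\TA(f^\#)\ge-\chi(M)+r+r'.
\]
In particular, equality in \eqref{CO} implies that every end is properly embedded. If $\TA(f)$ is finite as well, then
\[
 \frac1{2\pi}\TA(f^\#)\ge-\chi(M)+\sum_{j=1}^r m_j .
\]
\end{introB}

In $\Hyp^3$, the inequality \eqref{CO} and the analysis of equality are due to Umehara and Yamada \cite{UY2}; see also Yu \cite{Y}. There, equality forces the ends to be regular and embedded. Properly embedded annular CMC-$1$ ends are always regular and of finite total curvature (\cite{CHR}). In higher rank, equality allows irregular singularities and infinite total curvature (Example~\ref{ex:irr}).

For minimal surfaces in $\R^n$, equality holds exactly when each end is asymptotic to a plane or a catenoid (\cite{KUY}). No criterion of that kind exists in $\SL(3,\C)/\SU(3)$: an embedded end can be asymptotic to a catenoid cousin to any prescribed order and still make an arbitrarily large contribution to $\TA(f^\#)$ (Example~\ref{ex:asym}). We do not know whether the hypothesis $\TA(f)<\infty$ can be dropped from the last inequality. Proposition~\ref{prop:sheets} removes it for a further class of ends.

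Our last result answers the other question raised in \cite[Section~4]{KTUY}. For $\Hyp^3$ it was proved in \cite{UY1}.

\begin{introC}
Every complete conformal immersion $f\colon M\to G/H$ with holomorphic right Gauss map and $\TA(f)<\infty$ satisfies $\TA(f)/2\pi>-\chi(M)$.
\end{introC}

Section~\ref{sec:pre} fixes notation. In Section~\ref{sec:LDU} we apply Gaussian elimination to $F$ near an end. This turns the nullity of $F$ into an identity between the three factors, on which most of the proofs rest. The three theorems are proved in Sections~\ref{sec:JM}, \ref{sec:emb} and~\ref{sec:CV}, and Section~\ref{sec:ex} contains the examples. The facts on irregular singular points that we use are stated in the Appendix.

\section{Preliminaries}\label{sec:pre}

\subsection*{The ambient space}
Following \cite[Section~2]{KTUY}, we use the adjoint representation to realize $G\subset\SL(n,\C)$, $H\subset\SU(n)$ and $N=\{gg^*\,;\,g\in G\}$. The Killing form is then $\tr XY$. For special linear groups the standard representation serves equally well. We write $|X|^2=\tr XX^*$, and $o$ for the identity matrix as a point of $N$.

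The space $N$ is totally geodesic in $\GL(n,\C)/\operatorname{U}(n)$. After scaling the metric,
\[
 \dist(gg^*,g'g'^*)=\delta(g^{-1}g'),\qquad \delta(g):=\Bigl(\sum_i\log^2\sigma_i(g)\Bigr)^{1/2},
\]
where $\sigma_1\ge\dots\ge\sigma_n$ are the singular values. The function $\delta$ is subadditive. Multiplying a matrix by $g$, on either side, changes each $\log\sigma_i$ by at most $\delta(g)$. We say that a sequence of matrices is \emph{bounded in $\GL(n,\C)$} if $\delta$ is bounded on it.

\subsection*{Ends}
Let $f=FF^*$ be a complete conformal immersion with holomorphic right Gauss map, where $F$ is a holomorphic lift. If $\TA(f)$ or $\TA(f^\#)$ is finite, then $M$ is a compact Riemann surface punctured at points $p_1,\dots,p_r$, with $r\ge1$ (\cite[Section~3]{KTUY}). In a coordinate $z$ centered at one of these points, put
\[
 \theta=z\frac d{dz},\qquad a=F^{-1}\theta F,\qquad b=(\theta F)F^{-1}.
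\]
Then $a$ and $b$ have no zeros, $b$ is single-valued, and
\begin{equation}\label{eq:null}
 \tr a^2=\tr b^2=0,\qquad F(e^{2\pi i}z)=F(z)\gamma\quad\text{with $\gamma$ unitary}.
\end{equation}
Up to a constant factor, the metrics of $f$ and $f^\#$ are $|a|^2|dz/z|^2$ and $|b|^2|dz/z|^2$.

\begin{fact}[{\cite[Section~4]{KTUY}}]\label{fact:k}
If $\TA(f^\#)<\infty$, then $b$ has a pole of some order $k_j\ge1$ at $p_j$, and
\[
 \frac1{2\pi}\TA(f^\#)=-\chi(M)+\sum_{j=1}^rk_j.
\]
\end{fact}

By an \emph{end of pole order $k$} we mean such an immersion of a punctured disc, for which $b$ has a pole of order $k\ge1$. In studying it we may replace $F$ by $g_0F$ with a constant $g_0\in\GL(n,\C)$. This conjugates $b$ and moves $f$ by an isometry of $\GL(n,\C)/\operatorname{U}(n)$.

The letters $z,z',z_0,z_1,\dots$ will often denote \emph{sequences} tending to $0$, with the index suppressed. We pass to subsequences freely, and choose the arguments so that they converge. Finitely many sequences $z_\mu$ are \emph{separated} if $\liminf|z_\mu/z_\nu-1|>0$ for all $\mu\ne\nu$.

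\begin{definition}\label{def:inv}
Put $\rho(z)=\dist(o,f(z))$.
\begin{enumerate}
\item The \emph{order} of the end is $s=\limsup_{z\to0}\log^+\rho(z)/\log(1/|z|)$.
\item The end is \emph{round} if $\max_{|z|=\tau}\rho/\min_{|z|=\tau}\rho\to1$ as $\tau\to0$.
\item The \emph{multiplicity} $d$ is the supremum of the number of separated sequences $z_0,z_1,\dots$ such that $\dist(f(z_0),f(z_\mu))=o(\rho(z_0))$ for all $\mu$.
\item The \emph{angular order} is the least positive integer $l$ for which one cannot find a maximal flat $\mathcal E\subset N$ and sequences $z\to0$ and $u\in G$ with
\[
 f(z)\in u\,\mathcal E\,u^*,\qquad |u-1|=o(|z|^l).
\]
\item The \emph{sheet number} is $m=\lim_{\tau\to0}\sup_{x\in N}\#\{z\,;\,0<|z|<\tau,\ f(z)=x\}$.
\end{enumerate}
\end{definition}

A proper end is embedded near the puncture if and only if $m=1$. The formulas for $\rho$ in Section~\ref{sec:LDU} show that these notions depend neither on the coordinate nor on the base point.

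\subsection*{Two lemmas}
The first lemma isolates an observation behind the proof of \eqref{CO} in \cite{KTUY}.

\begin{lemma}\label{lem:exp}
If $\tr A^2=0$ and $e^A$ is unitary, then $A=0$.
\end{lemma}
\begin{proof}
Since $e^A$ is diagonalizable, so is $A$. Its eigenvalues are purely imaginary, and their squares add up to zero.
\end{proof}

\begin{lemma}\label{lem:ftc}
Suppose that $f$ is complete and has finite total curvature at $z=0$. Multiply $F$ on the right by a unitary matrix so that $\gamma$ is diagonal. Then each non-zero entry of $a$ is a real power of $z$ times a function which is holomorphic and non-zero at $0$.
\end{lemma}
\begin{proof}
The curvature form is $-\Delta\log|a|\,dx\,dy$. Hence the mean of $\log|a|$ over $|z|=\tau$ is $O(\log(1/\tau))$. Each entry $a_{ij}$ is a real power of $z$ times a single-valued function. By Jensen's formula, a non-zero entry has no zeros near $0$. So $a_{ij}=z^{c_{ij}}e^{h_{ij}}$, with $c_{ij}\in\R$ and $h_{ij}$ holomorphic on a punctured disc.

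Fix one such entry $z^ce^h$. The function $\log|a|-\log|z^ce^h|$ is non-negative and has circular means $O(\log(1/\tau))$. Therefore the positive part of the harmonic function $\Re(h_{ij}-h)$ has means $O(\log(1/\tau))$, and so does its absolute value. Taking Fourier coefficients, we see that $h_{ij}-h$ is holomorphic at $0$.

Completeness now shows that, for a large integer $p$, the integral of $|z^{-p}e^h|\,|dz|$ diverges along every path tending to $0$. A zero-free holomorphic function with this property has at most a pole at $0$ (\cite[Lemma~9.6]{O}). Hence $h$ is holomorphic at $0$.
\end{proof}

\section{A triangular decomposition of the lift}\label{sec:LDU}

Throughout this section $f$ is an end of pole order $k$. By the Appendix, each direction lies in a sector on which
\[
 F=Pe^{\Phi}C,\qquad \Phi=\diag(\phi_1,\dots,\phi_n)=Q+J_0\log z .
\]
Here $C$ and $J_0$ are constant, $Q=\diag(q_1,\dots,q_n)$ is a polynomial without constant term in a root of $1/z$, and $P$ has entries in the field $\K$ of Lemma~\ref{lem:K}. The matrices $P$ and $C$ depend on the sector, but $\Phi$ does not. If $Q\ne0$, let $\Lambda z^{-s}$ be its leading term. If $Q=0$, put $s=0$. We shall see that $s$ is the order of the end.

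\subsection*{The growth of the distance}
\begin{lemma}\label{lem:growth}
Suppose $Q\ne0$. Then $s$ is the order of the end, and $\tr\Lambda=0$. The end is round if and only if $\tr\Lambda^2=0$. If it is not round, then $2s$ is an integer.
\end{lemma}
\begin{proof}
The matrices $P^{\pm1}$ have polynomial growth and $\det F$ is constant. Hence $\tr Q=0$ and $\rho=|\Re Q|+O(\log(1/|z|))$. Thus, uniformly for bounded $\arg z$,
\begin{equation}\label{eq:rho}
 2\rho(z)^2=|\Lambda|^2|z|^{-2s}+\Re\bigl(z^{-2s}\tr\Lambda^2\bigr)+o(|z|^{-2s}).
\end{equation}
All assertions follow, the last one because $\rho$ is single-valued.
\end{proof}

\subsection*{Gaussian elimination}
\begin{lemma}\label{lem:LDU}
Let $z$ be a sequence in one of the sectors. After passing to a subsequence and renumbering the $\phi_i$, we can write
\[
 F=LDUC
\]
near $0$ in this sector, so that the following hold.
\begin{enumerate}
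\item $L$ is lower unipotent, $D=\diag(D_1,\dots,D_n)$, and $U$ is upper unipotent.
\item $L_{ij}\in\K$, $D_i\in\K e^{\phi_i}$ and $U_{ij}\in\K e^{\phi_j-\phi_i}$.
\item $U$ is bounded along the sequence.
\end{enumerate}
After a suitable permutation of the rows of $F$, we can also make $L$ bounded along the sequence.
\end{lemma}
\begin{proof}
At each point of the sequence, apply Gaussian elimination to $Pe^\Phi$. At every step, permute the columns so that the pivot has the largest modulus in the first remaining row. The entries of the upper unipotent factor then have modulus at most $1$. If we also permute rows and take the largest entry of the whole remaining matrix, the same is true of the lower unipotent factor.

Along a subsequence the permutations are constant. After applying them, the leading principal minors of $P$ are non-zero elements of $\K$, so $P=LD_0U_0$ over $\K$. Put $D=D_0e^\Phi$ and $U=e^{-\Phi}U_0e^\Phi$. By uniqueness, this decomposition agrees at the points of the sequence with the one found above.
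\end{proof}

We set
\[
 X=L^{-1}\theta L,\qquad \Gamma=D^{-1}\theta D=\theta Q+O(1),\qquad Y=D(\theta U)U^{-1}D^{-1}.
\]
These matrices are strictly lower triangular, diagonal and strictly upper triangular, respectively, and
\begin{equation}\label{eq:XGY}
 L^{-1}bL=X+\Gamma+Y.
\end{equation}
The nullity condition \eqref{eq:null} therefore becomes
\begin{equation}\label{eq:key}
 \tr\Gamma^2=-2\sum_{i>j}X_{ij}Y_{ji}.
\end{equation}
By Lemma~\ref{lem:K}, $\theta U_{ij}=O(|z|^{-s}|U_{ij}|)$. So along the sequence we have
\begin{equation}\label{eq:Y1}
 Y_{ji}=O\bigl(|z|^{-s}|D_j/D_i|\bigr).
\end{equation}
If $L$ is bounded along the sequence, Lemma~\ref{lem:K} shows that it has a limit $L(0)$ in the sector. In that case
\begin{equation}\label{eq:Y2}
 X\to0,\qquad \Gamma=O(|z|^{-k}),\qquad Y=O(|z|^{-k}).
\end{equation}
In particular, $s\le k$.

\subsection*{Split ends}
We call the end \emph{split} if, after a constant left multiplication,
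\[
 F=g(z)z^{\kappa}e^{Q}C,
\]
where $\kappa$ is real and diagonal, $Q$ is a polynomial in $1/z$, and $g$ is meromorphic at $0$ and block diagonal. The blocks are formed by the indices having the same $q_i$.

\begin{lemma}\label{lem:split}
If $Q=0$, or if the end is complete with finite total curvature, then it is split.
\end{lemma}
\begin{proof}
Let $\hat gz^Je^Q$ be the formal solution of Fact~\ref{fact:sum}. We first arrange that $\hat g$ is block diagonal. If $Q=0$ there is only one block, so suppose that the total curvature is finite. On each sector, with $g$ the sum of $\hat g$,
\[
 z^JCaC^{-1}z^{-J}=e^{-Q}(g^{-1}bg)e^Q .
\]
The left side has polynomial growth by Lemma~\ref{lem:ftc}. If $q_i\ne q_j$, then $e^{q_j-q_i}$ grows exponentially in some direction. Hence the series $(\hat g^{-1}b\hat g)_{ij}$ is zero. It follows that
\[
 \hat g^{-1}\theta\hat g=\hat g^{-1}b\hat g-J-\theta Q
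\]
commutes with the projections $\Pi_q$ onto the blocks. So the idempotents $\hat g\Pi_q\hat g^{-1}$ are constant, and after a constant left multiplication they equal $\Pi_q$. Now $\hat g$ and $b$ are block diagonal.

Let $b_q$ be a block of $b$, of size $n_q$. The polar part of $\tr b_q$ is $n_q\theta q$, so $q$ is a polynomial in $1/z$. The solutions of the system with coefficient $b_q-\theta q$ have polynomial growth. Its monodromy is diagonalizable with eigenvalues of modulus one, since the direct sum of these monodromies is conjugate to $\gamma$. It therefore has a fundamental matrix $g_qz^{\kappa_q}$, with $g_q$ meromorphic and $\kappa_q$ real diagonal.
\end{proof}

For a split end we perform the elimination inside each block of $gz^\kappa e^Q$, along any one sequence, permuting both rows and columns. The resulting decomposition $F=LDUC$ is valid in all directions. The matrices $L$ and $U$ are block diagonal, and $L$ is holomorphic at $0$. Each entry of $U$ is a non-negative real power of $z$ times a holomorphic function. Hence, for bounded $\arg z$ and some $\varepsilon>0$,
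\begin{equation}\label{eq:split}
 U=O(1),\qquad \theta U=O(|z|^\varepsilon),\qquad D_i=z^{\lambda_i}e^{q_i}h_i,
\end{equation}
where $\lambda_i\in\R$ and $h_i$ is holomorphic and non-zero at $0$.

Suppose $Q=0$. Then $\lambda=(\lambda_1,\dots,\lambda_n)$ is not zero, since otherwise \eqref{eq:XGY} would make $b$ bounded. Moreover
\begin{equation}\label{eq:rho0}
 \rho=|\lambda|\log(1/|z|)+O(1),\qquad \tr\Gamma^2\to|\lambda|^2>0 .
\end{equation}
So the end is round and has order $0$.

\begin{lemma}\label{lem:pair}
Consider a split end which has order $0$ or is not round. There are indices $i>j$ and a constant $c>0$ such that $q_i=q_j$, $\lambda_i>\lambda_j$, and near $0$
\[
 |X_{ij}|\ge c|z|^{k-2s},\qquad c\,|D_i/D_j|\le|z|^{2s+\varepsilon}|X_{ij}|.
\]
\end{lemma}
\begin{proof}
In both cases $|\tr\Gamma^2|\asymp|z|^{-2s}$. The matrices $X$ and $Y$ are meromorphic at $0$ by \eqref{eq:XGY}. So \eqref{eq:key} gives $i>j$ such that $|z|^{2s}|X_{ij}Y_{ji}|$ is bounded away from zero. The two estimates follow from $Y_{ji}=O(|z|^{-k})$ and $Y_{ji}=O(|z|^\varepsilon|D_j/D_i|)$. Since $X_{ij}\ne0$, the indices lie in the same block. Since $D_i/D_j\to0$, we have $\lambda_i>\lambda_j$.
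\end{proof}

\section{Jorge--Meeks type inequality}\label{sec:JM}

\begin{theorem}[Jorge--Meeks type inequality]\label{thm:JM}
A complete conformal immersion $f\colon M\to G/H$ with holomorphic right Gauss map and $\TA(f^\#)<\infty$ is proper and satisfies \eqref{JM}.
\end{theorem}

By Fact~\ref{fact:k}, the theorem follows on applying the next proposition to each end.

\begin{proposition}\label{prop:local}
An end of pole order $k$ satisfies $\rho(z)\to\infty$ as $z\to0$. If it is round, then $d\le k$. If it is not round, then $2s$ is a positive integer and $2s+l\le k$.
\end{proposition}

For round ends, $\rho\to\infty$ by \eqref{eq:rho} and \eqref{eq:rho0}. We prove the remaining assertions in three cases.

\subsection*{Ends which are not round}
Here $2s$ is a positive integer and $|\tr\Gamma^2|\asymp|z|^{-2s}$, by Lemma~\ref{lem:growth}.

\smallskip\noindent\emph{Step 1.}
Take any sequence, and a decomposition with $L$ and $U$ bounded along it. By \eqref{eq:Y2}, the right side of \eqref{eq:key} is $o(|z|^{-k})$. Hence $k-2s\ge1$. If $\rho$ were bounded along the sequence, $D$ would be bounded in $\GL(n,\C)$. By \eqref{eq:Y1}, the right side of \eqref{eq:key} would then be $o(|z|^{-s})$, which is impossible. Thus $\rho\to\infty$.

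\smallskip\noindent\emph{Step 2.}
Suppose $l>k-2s$. Then there are a flat $\mathcal E$ and sequences $z$, $u$ with
\[
 f(z)\in u\,\mathcal E\,u^*,\qquad \eta:=|u-1|=o(|z|^{k-2s}).
\]
After a constant left multiplication, $\mathcal E$ consists of diagonal matrices, and $F(z)=u\Sigma h$ with $h$ unitary and $\Sigma=\diag(\Sigma_1\ge\dots\ge\Sigma_n>0)$. Write $u=vv'$ with $v$ lower unipotent and $v'$ upper triangular, both of the form $1+O(\eta)$. Because the $\Sigma_i$ decrease, $\Sigma^{-1}v'\Sigma\to1$. So $\Sigma^{-1}v^{-1}F(z)$ is bounded in $\GL(n,\C)$.

Apply Lemma~\ref{lem:LDU} without permuting rows. The lower triangular matrix $\Sigma^{-1}v^{-1}LD$ is then bounded in $\GL(n,\C)$ along the sequence. Therefore
\[
 |D_i|\asymp\Sigma_i,\qquad (v^{-1}L)_{ij}=O(\Sigma_i/\Sigma_j)\quad(i\ge j).
\]
The sequences of lower triangular matrices whose $(i,j)$-entries are $O(\eta+\Sigma_i/\Sigma_j)$ form a ring of bounded sequences. This ring contains $v$ and $v^{-1}L$. Hence it contains $L$, and also $L^{-1}$, which is a polynomial in $L$. It contains $\theta L$, since $\theta L_{ij}=O(|L_{ij}|)$. So it contains $X$.

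Using \eqref{eq:Y2} against $\eta$ and \eqref{eq:Y1} against $\Sigma_i/\Sigma_j$, we obtain
\[
 X_{ij}Y_{ji}=O(\eta|z|^{-k})+O(|z|^{-s})=o(|z|^{-2s}).
\]
This contradicts \eqref{eq:key}. Hence $2s+l\le k$.

\subsection*{Ends of order zero}
By \eqref{eq:rho0}, the bound $d\le k$ is a special case of the following lemma.

\begin{lemma}\label{lem:interp}
Consider a split end which has order $0$ or is not round. There are no separated sequences $z_0,\dots,z_k$ with $\dist(f(z_0),f(z_\mu))=o(\log(1/|z_0|))$ for all $\mu$.
\end{lemma}
\begin{proof}
Suppose that there are. Put $\tau=|z_0|$, and take $i>j$ from Lemma~\ref{lem:pair}. The lower triangular matrices
\[
 T_\mu:=D(z_0)^{-1}L(z_0)^{-1}L(z_\mu)D(z_\mu)=U(z_0)C\,F(z_0)^{-1}F(z_\mu)\,C^{-1}U(z_\mu)^{-1}
\]
satisfy $|T_\mu^{\pm1}|\le\tau^{-o(1)}$. So their diagonal entries have modulus $\tau^{o(1)}$. The quotient of the $i$-th and $j$-th diagonal entries has modulus comparable to $|z_\mu/z_0|^{\lambda_i-\lambda_j}$. It follows that $|z_\mu|=\tau^{1+o(1)}$. By separation, $|z_\mu-z_\nu|=\tau^{1+o(1)}$ for $\mu\ne\nu$.

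The functions $h(z)=(L(z_0)^{-1}L(z))_{ij}$ are holomorphic and uniformly bounded on a fixed disc about $0$. They satisfy $z_0h'(z_0)=X_{ij}(z_0)$. By Lemma~\ref{lem:pair},
\[
 |h(z_\mu)|=\bigl|(T_\mu)_{ij}D_i(z_0)/D_j(z_\mu)\bigr|\le\tau^{\varepsilon-o(1)}|X_{ij}(z_0)|.
\]
Lagrange interpolation with the Cauchy integral remainder gives
\[
 h(z)=\sum_{\mu=0}^kh(z_\mu)\prod_{\nu\ne\mu}\frac{z-z_\nu}{z_\mu-z_\nu}+R(z)\prod_{\mu=0}^k(z-z_\mu),
\]
where $R$ is holomorphic and uniformly bounded near $0$. Differentiating at $z_0$, we find
\[
 |X_{ij}(z_0)|\le\tau^{\varepsilon-o(1)}|X_{ij}(z_0)|+\tau^{k+1-o(1)}.
\]
This contradicts $|X_{ij}(z_0)|\ge c\tau^k$.
\end{proof}

\subsection*{Round ends of positive order}
Now $s>0$ and $\tr\Lambda=\tr\Lambda^2=0$. For a sequence $z$, put
\[
 \Lambda_z=\lim|z|^sz^{-s}\Lambda,\qquad \xi=\diag(\xi_1,\dots,\xi_n)=\Re\Lambda_z .
\]
Then
\begin{equation}\label{eq:xi}
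 \tr\xi=0,\qquad \tr(\xi\Lambda_z)=|\xi|^2=\tfrac12|\Lambda|^2 .
\end{equation}
For an eigenvalue $x$ of $\xi$, let $I=\{i\,;\,\xi_i\ge x\}$. Fix a sector containing the limit direction of $z$. Let $\pi^x(z)$ be the orthogonal projection onto the span of the columns of $P(z)$ indexed by $I$.

\begin{lemma}\label{lem:flag}
We have $\tr(\pi^x(z)b(z))=\sum_{i\in I}\theta q_i(z)+O(1)$. If $z'$ is another sequence with $\dist(f(z),f(z'))=o(\rho(z))$, then $|z'/z|\to1$, the matrix $\xi'$ of $z'$ is a permutation of $\xi$, and $\pi^x(z')-\pi^x(z)=O(|z|^p)$ for every $p$.
\end{lemma}
\begin{proof}
Let $\omega$ be the exterior product of the columns indexed by $I$. From $\theta P+P\theta\Phi=bP$ we get
\[
 \theta\omega+\Bigl(\sum_{i\in I}\theta\phi_i\Bigr)\omega=b\cdot\omega,
\]
where $b$ acts as a derivation. Take the Hermitian product with $\omega$. Since $\langle b\cdot\omega,\omega\rangle=\tr(\pi^xb)|\omega|^2$ and $|\theta\omega|=O(|\omega|)$, the first assertion follows.

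Next, $|z'/z|\to1$ by \eqref{eq:rho}. The numbers $|z|^s\log\sigma_i(F(z))$ converge to the entries of $\xi$ in decreasing order. They change by $o(1)$ when $z$ is replaced by $z'$, so $\xi'$ is a permutation of $\xi$.

Let $P'$, $C'$ and $I'$ belong to $z'$. Then
\[
 P(z)^{-1}P'(z')=e^{\Phi(z)}\,C\,F(z)^{-1}F(z')\,C'^{-1}e^{-\Phi(z')} .
\]
Its $(i,j)$-entry has modulus at most $\exp\bigl(|z|^{-s}(\xi_i-\xi'_j+o(1))\bigr)$. This is exponentially small for $i\notin I$ and $j\in I'$. Since $P^{\pm1}$ and $P'^{\pm1}$ have polynomial growth, every unit vector in the image of $\pi^x(z')$ is exponentially close to the image of $\pi^x(z)$. The two images have the same dimension, which proves the last assertion.
\end{proof}

Suppose $d>k$. Take separated sequences $z_0,\dots,z_k$ as in Definition~\ref{def:inv}, and put $\tau=|z_0|$. Let $x_1>\dots>x_p$ be the distinct eigenvalues of $\Re\Lambda_{z_\mu}$, which do not depend on $\mu$. Define the bounded sequence of matrices
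\[
 \Xi=\sum_{t=1}^{p-1}(x_t-x_{t+1})\,\pi^{x_t}(z_0).
\]
By Lemma~\ref{lem:flag} and \eqref{eq:xi}, for every $\mu$,
\begin{align*}
 \tr\bigl(\Xi\,b(z_\mu)\bigr)&=-s\tau^{-s}\bigl(\tr((\Re\Lambda_{z_\mu}-x_p)\Lambda_{z_\mu})+o(1)\bigr)\\
 &=-s\tau^{-s}\bigl(\tfrac12|\Lambda|^2+o(1)\bigr).
\end{align*}
The ratios $z_0/z_\mu$ converge to $k+1$ distinct points of the unit circle. By Vandermonde's determinant, there are bounded sequences $c_\mu$ with
\[
 \sum_\mu c_\mu=1,\qquad \sum_\mu c_\mu z_\mu^{-t}=0\quad(1\le t\le k).
\]
Since $b$ has a pole of order $k$, the sum $\sum c_\mu b(z_\mu)$ is bounded. But its trace against $\Xi$ is $-s\tau^{-s}(\frac12|\Lambda|^2+o(1))$. This contradiction proves $d\le k$. The proofs of Proposition~\ref{prop:local} and Theorem~\ref{thm:JM} are complete. \qed

\subsection*{Cases of equality}
\begin{proposition}
Equality holds in \eqref{JM} if $f$ lies in a flat, or if $N=\Hyp^3$.
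\end{proposition}
\begin{proof}
In a flat we may take $F$ diagonal. Then $s=k$ and $\tr\Lambda^2=0$, so each end is round. The images of the $k$ sequences $e^{2\pi i\mu/k}z$ have mutual distances $o(|z|^{-k})$. Hence $d=k$.

For $\Hyp^3$ we take $n=2$. An end of positive order is not round, since $\Lambda\ne0$ is traceless. In all cases $|\tr\Gamma^2|\asymp|z|^{-2s}$ and $s<k$. Take a decomposition with $L$ and $U$ bounded along a sequence, using \eqref{eq:split} if $s=0$. By \eqref{eq:XGY} and \eqref{eq:key},
\[
 |Y_{12}|\asymp|z|^{-k},\qquad |\theta L_{21}|=|X_{21}|\asymp|z|^{k-2s}.
\]
If $s=0$, then $L_{21}$ is $k$-to-one near $0$. The $k$ points of a fiber are separated, and by \eqref{eq:split} their images are at bounded distance from each other. So $d=k$.

If $s>0$, then $L-L(0)=O(|z|^{k-2s})$. By \eqref{eq:Y1}, $D_2/D_1=O(|z|^{k-s})$ along the sequence. Write $UC=v\Sigma h$, with $v$ bounded and lower unipotent, $\Sigma$ diagonal and $h$ unitary. Then
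\[
 F=u\,L(0)D\Sigma h,\qquad u=L\,(DvD^{-1})\,L(0)^{-1}=1+O(|z|^{k-2s}).
\]
Taking for $\mathcal E$ the image of the diagonal flat under $L(0)$, we get $l\ge k-2s$.
\end{proof}

The first case is the formula of Jorge and Meeks \cite{JM}. The case $s=0$ in $\Hyp^3$ corresponds to the analysis of regular ends in \cite{UY1}, \cite{UY2}. A compact Riemann surface with finitely many punctures (at least one) embeds algebraically in $\C^3=\R^6$. So equality in \eqref{JM} occurs on each such surface, in a flat of $\SL(7,\C)/\SU(7)$.

\section{Self-intersections of ends}\label{sec:emb}

\begin{theorem}[Embeddedness theorem]\label{thm:emb}
Let $f$ be as in Theorem~{\rm\ref{thm:JM}}, and let $r'$ be the number of its non-embedded ends. Then $\TA(f^\#)/2\pi\ge-\chi(M)+r+r'$. If equality holds in \eqref{CO}, every end is round, has multiplicity one, and is properly embedded. If $\TA(f)<\infty$, then $\TA(f^\#)/2\pi\ge-\chi(M)+\sum m_j$.
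\end{theorem}

The theorem rests on the following local statement.

\begin{proposition}\label{prop:sheets}
Suppose that an end of pole order $k$ has finite total curvature, or that it is round and $s\notin\{1,\dots,k-1\}$. Then $m\le k$.
\end{proposition}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:emb}}]
By Proposition~\ref{prop:local}, an end with $k=1$ is proper and round, and has $d=1$. The set of excluded orders in Proposition~\ref{prop:sheets} is empty for $k=1$, so $m=1$. Thus every non-embedded end has $k\ge2$. The first two assertions follow from Fact~\ref{fact:k}. The last one follows from that fact and Proposition~\ref{prop:sheets}.
\end{proof}

Section~\ref{sec:JM} controls separated points with the same image, so it remains to treat nearby points. A \emph{close pair} consists of sequences $z$ and $z'=ze^\zeta$ such that
\[
 0\ne\zeta\to0,\qquad f(z)=f(z').
\]
For a close pair, $F(z)^{-1}F(z')$ is unitary, and $F(z')F(z)^{-1}$ is conjugate to it. In the next lemma, $F=LDUC$ is either the decomposition of Lemma~\ref{lem:LDU} or that of a split end.

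\begin{lemma}\label{lem:tri}
Let $\zeta\to0$. If $D(z)^{-1}L(z)^{-1}L(ze^\zeta)D(z)$ is bounded, then $\zeta D(z)^{-1}X(z)D(z)$ is bounded.
\end{lemma}
\begin{proof}
For $0\le t\le1$, put
\[
 y(t)=D(z)^{-1}L(z)^{-1}L(ze^{t\zeta})D(z),\qquad W(t)=\zeta D(z)^{-1}X(ze^{t\zeta})D(z).
\]
Then $dy/dt=yW$ and $y(0)=1$. The non-zero entries of $X$ have bounded logarithmic derivative with respect to $\theta$. So $W_{ij}(t)=W_{ij}(0)(1+o(1))$ uniformly in $t$. For $i>j$,
\[
 y_{ij}(t)=\int_0^tW_{ij}+\sum_{j<p<i}\int_0^ty_{ip}W_{pj}.
\]
We show by induction on $i-j$ that $W_{ij}$ and $y_{ij}$ are uniformly bounded on $[0,1]$. The sum is bounded by the induction hypothesis. Setting $t=1$ shows that $W_{ij}(0)$ is bounded, and the same formula then bounds $y_{ij}(t)$.
\end{proof}

\begin{lemma}\label{lem:close}
No end of pole order $k$ has a close pair with $\zeta|z|^{-s}\to0$.
\end{lemma}
\begin{proof}
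Suppose that there is one, and apply Lemma~\ref{lem:LDU} to $z$. By Lemma~\ref{lem:K}, each non-zero entry of $D$, of $U$ and of $CaC^{-1}=e^{-\Phi}P^{-1}bPe^\Phi$ changes by a factor $1+o(1)$ along the path $ze^{t\zeta}$, $0\le t\le1$. Hence $U(z')$ is bounded and $D(z)^{-1}D(z')\to1$. Since $F(z)^{-1}F(z')$ is unitary, the hypothesis of Lemma~\ref{lem:tri} holds. The identity
\[
 CaC^{-1}=U^{-1}(D^{-1}XD+\Gamma)U+U^{-1}\theta U
\]
now shows that $\eta:=|\zeta a(z)|>0$ is bounded.

Along a subsequence, $\zeta a(ze^{t\zeta})=\eta(A+o(1))$ uniformly in $t$, where $|A|=1$ and $\tr A^2=0$. Integration along the path gives
\[
 F(z)^{-1}F(z')=e^{\eta A}+o(\eta).
\]
If $\eta\to\eta_0>0$, then $e^{\eta_0A}$ is unitary. If $\eta\to0$, then $A$ is skew-Hermitian, so $e^A$ is unitary. Both conclusions contradict Lemma~\ref{lem:exp}.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{prop:sheets}}]
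Suppose $m>k$. Then there are sequences $z_0,\dots,z_k$ of distinct points with the same image. No subsequence of them is separated. This follows from Proposition~\ref{prop:local} if the end is round, and from Lemmas~\ref{lem:split} and~\ref{lem:interp} otherwise. So there is a close pair $z$, $z'=ze^\zeta$. By Lemma~\ref{lem:close}, $s>0$. Since $s\le k$, the following four cases cover all possibilities.

\smallskip\noindent\emph{Case 1: the end is round and $s\notin\Z$.}
The sequences $z$ and $z'$ have the same limit direction, so we use the same sector for both. Let $x$ be the largest eigenvalue of $\xi$; it is positive by \eqref{eq:xi}. Take $\omega$ as in the proof of Lemma~\ref{lem:flag}, and divide it by a coordinate of largest growth. The resulting coordinates $h$ are bounded elements of $\K$. They are affine Pl\"ucker coordinates of the image of $\pi^x$. By Lemma~\ref{lem:flag}, $h(z')-h(z)=O(|z|^p)$ for every $p$.

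If some $h$ is not constant, then $h(z')-h(z)=\zeta\,\theta h(z)(1+o(1))$, and $|\theta h|$ is bounded below by a power of $|z|$. So $\zeta=O(|z|^p)$ for every $p$, contrary to Lemma~\ref{lem:close}.

If every $h$ is constant, then $\pi^x$ is constant and $\tr(\pi^xb)$ is meromorphic at $0$. Since $x>0$, Lemma~\ref{lem:flag} shows that its modulus along the sequence is comparable to $|z|^{-s}$. This forces $s\in\Z$, a contradiction.

\smallskip\noindent\emph{Case 2: the end is round and $s=k$.}
In the variable $w=z^{-k}$ we have $dF/dw=(A+o(1))F$. By \eqref{eq:XGY} and \eqref{eq:Y2}, the constant matrix $A$ has the same eigenvalues as $\Lambda$. The segment from $w$ to $w'=we^{-k\zeta}$ tends to infinity, and its unit direction converges to some $e_0\in\C$. The real parts of the eigenvalues of $e_0A$ have sum zero. They do not all vanish, because $\tr\Lambda^2=0$. Choose $c>0$ smaller than the largest of them and different from all of them.

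There is a Hermitian form $\beta$, positive on some vector, such that
\[
 \Re\beta\bigl((e_0A-c)v,v\bigr)>0\qquad(v\ne0).
\]
Indeed, take positive definite Lyapunov forms $\beta_+$ and $\beta_-$ on the unstable and stable subspaces of $e_0A-c$, and put $\beta=\beta_+\oplus(-\beta_-)$. The inequality persists under small perturbations of $e_0A$. So, far out in the sequence, every vector solution $v(t)$ along the segment satisfies $\frac d{dt}\beta(v,v)\ge2c\,\beta(v,v)$, where $t$ is arc length. For $T=F(z')F(z)^{-1}$ this gives
\[
 \beta(Tv,Tv)\ge e^{2c|w'-w|}\beta(v,v)\qquad(v\in\C^n).
\]
Hence the powers of $T$ are unbounded. But $T$ is conjugate to a unitary matrix, a contradiction.

\smallskip\noindent\emph{Case 3: the end is split and round.}
The matrix $F(z')F(z)^{-1}$ is block diagonal, and its eigenvalues have modulus one. The determinant of the block belonging to $q$ is $\exp\bigl(n_q(q(z')-q(z))+O(\zeta)\bigr)$. Hence $\Re(Q(z')-Q(z))=O(\zeta)$. On the other hand,
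\[
 Q(z')-Q(z)=-s\zeta z^{-s}(\Lambda+o(1)).
\]
Since $\tr\Lambda^2=0$, the real part of this matrix has norm comparable to $|\zeta||z|^{-s}$, a contradiction.

\smallskip\noindent\emph{Case 4: the end is split and not round.}
We use the decomposition \eqref{eq:split}. The triangular matrix $D(z)^{-1}L(z)^{-1}L(z')D(z')$ is bounded in $\GL(n,\C)$, and so is its diagonal part $D(z)^{-1}D(z')$. Thus Lemma~\ref{lem:tri} applies, and $\zeta X_{ij}D_j/D_i$ is bounded for the indices of Lemma~\ref{lem:pair}. That lemma gives $\zeta=O(|z|^{2s+\varepsilon})$, contrary to Lemma~\ref{lem:close}.
\end{proof}

\section{Strict Cohn-Vossen inequality}\label{sec:CV}

In this section the dual total curvature may be infinite.

\begin{theorem}
Let $f\colon M\to G/H$ be a complete conformal immersion with holomorphic right Gauss map and $\TA(f)<\infty$. At each end $p_j$, the induced metric is comparable to $|z|^{-2u_j}|dz|^2$ with $u_j>1$. Consequently
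\[
 \frac1{2\pi}\TA(f)=-\chi(M)+\sum_{j=1}^r(u_j-1)>-\chi(M).
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:ftc}, $|a|\asymp|z|^{1-u_j}$ for some real $u_j$, and the Gauss--Bonnet theorem gives the displayed equality. Completeness gives $u_j\ge1$.

Suppose $u_j=1$. By Lemma~\ref{lem:ftc}, $a$ converges to a matrix $A\ne0$ as $z\to0$, uniformly in $\arg z$, and $\tr A^2=0$. Integrating $\theta F=Fa$ around the circle $|z|=\tau$, we obtain
\[
 \gamma=F(\tau)^{-1}F(e^{2\pi i}\tau)\longrightarrow e^{2\pi iA}\qquad(\tau\to0).
\]
So $e^{2\pi iA}$ is unitary, contrary to Lemma~\ref{lem:exp}.
\end{proof}

\section{Examples}\label{sec:ex}

We denote the matrix units by $E_{ij}$. The ends below are proper by Proposition~\ref{prop:local}, and therefore complete.

\begin{example}[Equality in \eqref{CO} with infinite total curvature]\label{ex:irr}
Let $\omega=e^{2\pi i/3}$ and $\Lambda=\diag(1,\omega,\omega^2)$. On $M=\C\setminus\{0\}$, put
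\[
 F=(1+zE_{12})\,e^{\Lambda/z}\in\SL(3,\C).
\]
Then
\[
 b=-\frac\Lambda z+(z+1-\omega)E_{12},\qquad a=-\frac\Lambda z+ze^{(\omega-1)/z}E_{12}.
\]
So $F$ is a null immersion, and both ends have pole order $1$. Thus $\TA(f^\#)=4\pi$, and equality holds in \eqref{CO}. By Lemma~\ref{lem:ftc}, the end $z=0$ has infinite total curvature. It is properly embedded by Theorem~\ref{thm:emb}.
\end{example}

\begin{example}[An end of infinite multiplicity]\label{ex:inf}
On $M=\C$, put
\[
 F=\begin{pmatrix}e^w&0\\0&e^{-w}\end{pmatrix}\oplus\begin{pmatrix}1-w^2&w\\-w&1\end{pmatrix}\in\SL(4,\C).
\]
Then
\[
 \frac{dF}{dw}F^{-1}=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\oplus\begin{pmatrix}-w&1+w^2\\-1&w\end{pmatrix},
\]
so $F$ is a null immersion. The end $w=\infty$ has $k=3$ and $s=1$, and is not round. Hence $l=1$, and equality holds in \eqref{JM}. As $R\to\infty$, the distance of $f(R)$ from $o$ is comparable to $R$, whereas $\dist(f(R),f(R+itR))=O(\log R)$ for each real $t$. Thus $d=\infty$. The inequality $\TA(f^\#)/2\pi\ge-\chi(M)+\sum d_j$, with the sum taken over all ends, is therefore false.
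\end{example}

\begin{example}[The asymptotic shape does not determine the pole order]\label{ex:asym}
Let $k$ and $t$ be positive integers, and put $p=k+t$. The map
\[
 F_0=\frac{i}{\sqrt{2p-1}}\begin{pmatrix}(p-1)z^{-p}&pz^{p-1}\\ pz^{1-p}&(p-1)z^p\end{pmatrix}\oplus(1)\in\SL(3,\C)
\]
is the lift of a catenoid cousin $f_0$ in a totally geodesic $\Hyp^3$. Its end $z=0$ has pole order $1$, since
\[
 b_0=p(p-1)\begin{pmatrix}1&-z^{-1}\\z&-1\end{pmatrix}\oplus(0).
\]
Put $F=F_0(1+z^tE_{13})$. Then $b=b_0+tz^tF_0E_{13}$ is null and has a pole of order $k$ at $0$, while
\[
 \dist(f(z),f_0(z))=O(|z|^t).
\]
The end $z=0$ of $f$ has order $0$ and multiplicity $1$, like that of $f_0$. By Lemma~\ref{lem:close}, it is embedded. Since $k$ and $t$ are arbitrary, neither embeddedness nor contact of any prescribed order with a catenoid cousin bounds the contribution of an end to $\TA(f^\#)$.
\end{example}

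\appendix
\section{}

Consider a system $\theta F=bF$, with $b$ meromorphic at $0$. Sectors are taken in the universal cover of the punctured disc, and functions on them are regarded as germs at $0$. The following statement combines the Hukuhara--Turrittin theorem with the multisummability of formal solutions.

\begin{fact}[{\cite{BBRS}, \cite[Chapters~3 and~7]{PS}}]\label{fact:sum}
For some positive integer $p$, the system has a formal solution $\hat gz^Je^Q$. Here $\hat g$ is an invertible matrix of formal Laurent series in $z^{1/p}$, $Q$ is diagonal with entries in $z^{-1/p}\C[z^{-1/p}]$, and $J$ is a constant matrix in Jordan form which commutes with $Q$.

Let $\mathcal A$ be the differential algebra generated by the entries of $\hat g$ and the convergent Laurent series in $z^{1/p}$. Every direction lies in an open sector $S$ for which there is a homomorphism of differential algebras from $\mathcal A$ to the holomorphic functions on $S$. It sends each convergent series to its usual sum, and each series to a function having that series as its asymptotic expansion.
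\end{fact}

We shrink $S$ so that all expansions are uniform. If $g$ is the image of $\hat g$, then every fundamental matrix on $S$ has the form $F=gz^Je^QC$ with $C$ constant. Let $J_0$ and $J_1$ be the diagonal and nilpotent parts of $J$. Then $F=Pe^\Phi C$, where
\[
 P=gz^{J_1},\qquad \Phi=\diag(\phi_1,\dots,\phi_n)=Q+J_0\log z.
\]
Let $s$ be the degree of $Q$ in $1/z$, with $s=0$ if $Q=0$.

\begin{lemma}\label{lem:K}
Let $\K$ be the field generated by $\log z$ and the image of $\mathcal A$. It is closed under $\theta$ and contains the entries of $P^{\pm1}$. For each non-zero $h\in\K$ there are $c\ne0$, a rational number $x$ and an integer $y$ such that
\[
 h=cz^x(\log z)^y(1+o(1)),\qquad \theta h/h\to x\qquad(z\to0\text{ in }S).
\]
In particular:
\begin{enumerate}
\item If $h\in\K$ is bounded along one sequence tending to $0$, then $h$ has a finite limit in $S$, and $\theta h\to0$.
\item If $h$ is a non-zero element of $\K e^{\phi_i}$ or $\K e^{\phi_j-\phi_i}$, then $\theta h/h=O(|z|^{-s})$.
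\end{enumerate}
\end{lemma}
\begin{proof}
The entries of $z^{J_1}$ are polynomials in $\log z$, so the first assertions are clear. Let $h=\sum_yh_y(\log z)^y$ be non-zero, with the $h_y$ in the image of $\mathcal A$. Since summation is a homomorphism, the corresponding series are not all zero. Let $x$ be the least exponent occurring in them, and $y$ the largest index for which it occurs. This gives the asymptotic form of $h$. Termwise differentiation gives $\theta h/h\to x$. Both statements pass to quotients, and (1) and (2) follow from them.
\end{proof}

\end{document}
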